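\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Short Proof of a Central Limit Theorem for Reversible Processes With Non-linear Growth of Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao, Woodroofe and Voln\'y proved a conditional central limit theorem for additive functionals $S_n$ of a class of reversible Markov chains. They deduced that $S_n/\sqrt{E(S_n^2)}$ can have a normal limit of variance $1/2$ although $E(S_n^2)/n$ varies slowly. Both results are derived here from one exact identity and the law of large numbers, without a renewal theorem, a maximal inequality, or a limit theorem for random sums. The argument works from every starting point and also gives their stable limits. A short proof of their general sufficient conditions for asymptotic normality is included.
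\end{abstract}

\section{Introduction}\label{sect:intro}

Let $W_k$, $k\in\mathbb Z$, be a stationary Markov chain on a Polish space $\mathcal W$, with transition function $Q$ and invariant distribution $\pi$. Suppose that it is reversible, so that the measure $\pi\{dw\}Q(w;dz)$ is symmetric. The letter $Q$ also stands for the associated operator on functions, and $P_w$ and $E_w$ refer to the chain started at $W_0=w$. Fix $g\in L^2(\pi)$ with $\int g\,d\pi=0$, and put
\[
X_k=g(W_k),\qquad S_n=X_1+\cdots+X_n,\qquad \sigma_n^2=E(S_n^2)=n\ell(n).
\]
Norms are $L^2$ norms, and $\Rightarrow$ is convergence in distribution. As in \cite{ZWV}, $Z_n|W_0\Rightarrow^{\rm p}G$ indicates that the law of $Z_n$ given $W_0$ tends to $G$ in probability. This certainly holds if $Z_n\Rightarrow G$ under every $P_w$.

For an ergodic chain with $\ell(n)\to\kappa\in(0,\infty)$, the theorem of Kipnis and Varadhan \cite{KV} gives $\sigma_n^{-1}S_n|W_0\Rightarrow^{\rm p}{\rm Normal}[0,1]$. The main result of Zhao, Woodroofe and Voln\'y \cite{ZWV} is that slow variation of $\ell$ is not enough for this. They prove a central limit theorem, with infinite variances allowed, for chains that at each step either stay where they are or draw a new state from a fixed distribution (their Proposition~4). They then exhibit such a chain for which
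\begin{equation}\label{eq:half}
\ell(n)\sim 2\log n\qquad\text{and}\qquad
\frac{S_n}{\sigma_n}\Big|W_0\Rightarrow^{\rm p}{\rm Normal}\Big[0,\frac12\Big]
\end{equation}
(their Example~1). Their proof cuts $S_n$ into a random number of independent blocks. The Renewal Theorem controls the unfinished block. A version of L\'evy's inequality is used to replace the random number of blocks by a constant, in the manner of Anscombe \cite{A}. The norming constants are then rescaled, and the pieces are joined by a conditional Slutsky lemma. Longla, Peligrad and Peligrad \cite[Section~4]{LPP} treat a variant of the example by the same scheme, with another maximal inequality.

In the proof given here, $S_n$ is neither cut nor approximated. Instead, $e^{itS_n}$ is multiplied by two explicit factors that turn it into a martingale, and both factors are seen to converge to constants. This is done in Section~\ref{sect:ex}, where Proposition~4 of \cite{ZWV} appears as Corollary~\ref{cor:clt}, and (\ref{eq:half}) reduces to an elementary integral. The only probabilistic limit theorems used there are the strong law of large numbers and L\'evy's continuity theorem. Section~\ref{sect:gen}, which is not needed for Section~\ref{sect:ex}, covers the other result announced in \cite{ZWV}, the sufficient conditions of their Corollary~2. The saving there is smaller.

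The method has classical sources. The martingale is a form of Wald's fundamental identity \cite{W}, and its correction factor is of the kind that Ney and Nummelin \cite{NN} construct by regeneration. Dividing by characteristic functions to obtain a martingale is a familiar way of proving limit theorems for dependent variables; see Jakubowski \cite{J}, and \cite{EJV} for Markov chains. The contribution of this note is the choice of martingale, whose divisor changes only when a new state is drawn and whose correction factor is bounded and explicit.

Later work on non-linear growth of variance includes the functional limit theorems of \cite{LPP} and \cite{PU}, and the spectral criteria and further examples of \cite{DPU}. A converse to the Kipnis--Varadhan theorem is proved in \cite{BRZ}.

\section{Generalities}\label{sect:gen}

Let $V_n=I+Q+\cdots+Q^{n-1}$ and $\bar V_n=(V_1+\cdots+V_n)/n$. The conditions of \cite{ZWV} concern the martingale differences of Wu and Woodroofe \cite{WW},
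\[
D_{n,k}=\bar V_ng(W_k)-Q\bar V_ng(W_{k-1}),\qquad M_{n,k}=D_{n,1}+\cdots+D_{n,k}.
\]
The next proof combines the decomposition from \cite{WW} with a reflection of time. Such a reflection is applied to characteristic functions in \cite{PU}.

\begin{proposition}\label{prop:approx}
If $\ell$ varies slowly, then $\max_{k\le n}\|S_k-M_{n,k}\|=o(\sigma_n)$.
\end{proposition}

\begin{proof}
Put $a_n=\|E(S_n|W_0)\|=\|QV_ng\|$ and $S_n'=X_{-1}+\cdots+X_{-n}$. By reversibility, $S_n$ and $S_n'$ are independent and identically distributed given $W_0$. Since $S_n'+X_0+S_n$ is a sum of $2n+1$ consecutive terms,
\[
2\sigma_n^2+2a_n^2=\|S_n'+S_n\|^2\le(\sigma_{2n+1}+\|g\|)^2\sim2\sigma_n^2 .
\]
Thus $a_n=o(\sigma_n)$. As $\sigma_n$ varies regularly with index $1/2$, we have $\max_{j\le n}\sigma_j\sim\sigma_n\to\infty$ \cite[Theorem~1.5.3]{BGT}, and so $\max_{j\le n}a_j=o(\sigma_n)$. Next, $(I-Q)\bar V_n=I-QV_n/n$ gives
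\[
X_j-D_{n,j}=Q\bar V_ng(W_{j-1})-Q\bar V_ng(W_j)+\frac1nQV_ng(W_j).
\]
Summing over $j\le k\le n$ yields $\|S_k-M_{n,k}\|\le2\|Q\bar V_ng\|+a_n\le3\max_{j\le n}a_j$.
\end{proof}

\begin{corollary}\label{cor:mart}
Suppose that $\ell$ varies slowly and that, for some $\lambda\ge0$ and all $\epsilon>0$,
\begin{equation}\label{eq:cond}
\frac1{\sigma_n^2}\sum_{k=1}^nE(D_{n,k}^2|W_{k-1})\to\lambda,\qquad
\frac1{\sigma_n^2}\sum_{k=1}^nE(D_{n,k}^2\mathbf 1_{\{|D_{n,k}|>\epsilon\sigma_n\}}|W_{k-1})\to0
\end{equation}
in probability. Then $\sigma_n^{-1}S_n|W_0\Rightarrow^{\rm p}{\rm Normal}[0,\lambda]$.
\end{corollary}

\begin{proof}
The martingale central limit theorem \cite[Corollary~3.1]{HH} applies to an array of square integrable martingale differences with a common filtration. It states that the row sums converge in law to ${\rm Normal}[0,\lambda]$ if the summed conditional variances tend to $\lambda$, and the conditional Lindeberg sums tend to $0$, in probability.

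Any subsequence has a further subsequence along which the limits (\ref{eq:cond}), for all rational $\epsilon>0$, and the limit $(S_n-M_{n,n})/\sigma_n\to0$ hold almost surely. For $\pi$-almost every $w$, they then hold $P_w$-almost surely, and the $D_{n,k}$ are square integrable martingale differences under $P_w$. For such $w$ the theorem gives $S_n/\sigma_n\Rightarrow{\rm Normal}[0,\lambda]$ under $P_w$ along the further subsequence. This implies the asserted convergence in probability.
\end{proof}

\section{Examples}\label{sect:ex}

Take a probability measure $\nu$ on $\mathcal W$ and a measurable $p:\mathcal W\to(0,1)$ with $\theta=\int(1-p)^{-1}d\nu<\infty$. The chains studied in \cite{ZWV}, and earlier in \cite{DMR}, are given by
\[
Q(w;B)=p(w)\mathbf 1_B(w)+[1-p(w)]\nu\{B\},\qquad d\pi=\frac{d\nu}{\theta(1-p)} .
\]
They are reversible, because $\pi\{dw\}Q(w;dz)$ is the sum of $\theta^{-1}\nu\times\nu$ and a measure on the diagonal. Generate step $k$ by tossing a coin $J_k$. Given the past, with probability $p(W_{k-1})$ set $J_k=0$ and $W_k=W_{k-1}$; otherwise set $J_k=1$ and draw $W_k$ afresh from $\nu$. Let $N_n=J_1+\cdots+J_n$ be the number of draws up to time $n$.

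The gaps between successive draws are independent copies of a variable $L$, where
\[
W\sim\nu,\qquad P[L=k|W]=[1-p(W)]p(W)^{k-1},\quad k\ge1 .
\]
Put $Y=Lg(W)$; this has the law of the block sums in \cite{ZWV}. Since $E(L|W)=1/[1-p(W)]$, we have $E(L)=\theta$, $E|Y|=\theta\int|g|\,d\pi<\infty$, and $E(Y)=\theta\int g\,d\pi=0$. For real $t$, define
\begin{equation}\label{eq:h}
h_t(w)=\frac{1-p(w)}{1-p(w)e^{itg(w)}},\qquad
\phi(t)=E(e^{itY})=\int e^{itg}h_t\,d\nu .
\end{equation}
Here $t\mapsto h_t(w)$ is the characteristic function of $(L-1)g(W)$ given $W=w$. So $|h_t|\le1$, and $h_t\to1$ pointwise as $t\to0$.

Everything below rests on the following identity, which is verified after it has been applied.

\begin{lemma}\label{lem:id}
If $\phi(t)\ne0$, then for all $w$ and $n$,
\[
E_w\big[e^{itS_n}\,h_t(W_n)\,\phi(t)^{-N_n}\big]=h_t(w).
\]
\end{lemma}

\begin{proposition}\label{prop:main}
Let $s\in\mathbb R$ and $\gamma_n\to\infty$. If $n[1-\phi(s/\gamma_n)]/\theta\to\psi\in\mathbb C$, then
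\[
E_w\big(e^{isS_n/\gamma_n}\big)\to e^{-\psi}\qquad\text{for every }w\in\mathcal W .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $t=s/\gamma_n$, so that $t\to0$ and $n\log\phi(t)\to-\theta\psi$. The first draw comes at a finite time, since $p(w)<1$, and the later gaps have mean $\theta$. By the strong law, $N_n/n\to1/\theta$ with $P_w$-probability one. As $0\le N_n/n\le1$,
\[
\phi(t)^{-N_n}=\exp\Big[-\frac{N_n}{n}\,n\log\phi(t)\Big]\to e^{\psi}
\]
almost surely and boundedly. Next, $\nu\le\theta\pi$ and $\pi$ is invariant, so $\nu Q^j\le\theta\pi$ for all $j\ge0$. Conditioning on the time of the first draw therefore gives
\[
E_w|1-h_t(W_n)|\le|1-h_t(w)|+\theta\int|1-h_t|\,d\pi\to0 .
\]
Hence, by Lemma~\ref{lem:id} and bounded convergence,
\[
\big|h_t(w)-e^{\psi}E_w(e^{itS_n})\big|\le E_w\big|h_t(W_n)\phi(t)^{-N_n}-e^{\psi}\big|\to0 .
\]
Since $h_t(w)\to1$, the proof is complete.
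\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:id}]
Given the states and coins up to time $k-1$, with $W_{k-1}=z$, the conditional expectation of $e^{itX_k}h_t(W_k)\phi(t)^{-J_k}$ is
\[
p(z)e^{itg(z)}h_t(z)+\frac{1-p(z)}{\phi(t)}\int e^{itg}h_t\,d\nu
=p(z)e^{itg(z)}h_t(z)+1-p(z)=h_t(z),
\]
by (\ref{eq:h}). So $e^{itS_k}h_t(W_k)\phi(t)^{-N_k}$ is a martingale with initial value $h_t(w)$.
\end{proof}

Proposition~4 of \cite{ZWV} is a special case. Let $H(y)=E[Y^2;|Y|\le y]$.

\begin{corollary}\label{cor:clt}
Suppose that $H$ varies slowly at $\infty$, and let $\gamma_n\to\infty$ be norming constants with $\gamma_n^2\sim nH(\gamma_n)$. Then $S_n/\gamma_n\Rightarrow{\rm Normal}[0,1/\theta]$ under every $P_w$. In particular,
\[
\frac{S_n}{\gamma_n}\Big|W_0\Rightarrow^{\rm p}{\rm Normal}\Big[0,\frac1\theta\Big].
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:main} and the continuity theorem, using the classical relation
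\begin{equation}\label{eq:iid}
n[1-\phi(s/\gamma_n)]\to s^2/2,\qquad s\in\mathbb R,
\end{equation}
which holds for any centered $Y$ with such $H$ and $\gamma_n$.
\end{proof}

\begin{remark}
Relation (\ref{eq:iid}) is the central limit theorem for independent copies of $Y$ \cite[Section~XVII.5]{F}, which \cite{ZWV} quotes as well. The examples below do not use it, but for completeness here is the usual verification. If $0<\delta\le1/2$, then $H(2y)\le(1+\delta)H(y)$ for all large $y$. Splitting $\{|Y|>y\}$ at the points $2^jy$ gives
\[
yE[|Y|;|Y|>y]\le\sum_{j\ge0}2^{-j}\delta(1+\delta)^jH(y)\le4\delta H(y),
\]
so the left side is $o[H(y)]$. With $t=s/\gamma_n$ and $y=\epsilon\gamma_n$, Taylor's formula and $E(Y)=0$ give
\[
n\big|1-\phi(t)-\tfrac12t^2H(y)\big|\le n|t|^3yH(y)+2n|t|E[|Y|;|Y|>y]\to\epsilon|s|^3 .
\]
Since $nt^2H(y)\to s^2$ and $\epsilon>0$ is arbitrary, (\ref{eq:iid}) follows.
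\end{remark}

The two examples of \cite{ZWV} belong to one family. Let $\mathcal W=\{w\in\mathbb R:|w|\ge1\}$, let $1<\alpha\le2$, and take
\[
p(w)=e^{-1/|w|},\qquad g(w)={\rm sign}(w),\qquad \pi\{dw\}=\frac{(\alpha-1)\,dw}{2|w|^\alpha},
\]
with $d\nu=\theta(1-p)\,d\pi$ and $\theta$ chosen to make $\nu$ a probability. Under $\pi$, the variable $u=1/|w|$ has density $(\alpha-1)u^{\alpha-2}$ on $(0,1)$. By symmetry $\phi$ is real, and
\[
(1-p)\,{\rm Re}\big(1-e^{itg}h_t\big)=\frac{(1-p^2)(1-\cos t)}{1-2p\cos t+p^2}
=\frac{(1-\cos t)\sinh u}{\cosh u-\cos t}.
\]
So (\ref{eq:h}) gives, for $0<|t|\le1$,
\begin{equation}\label{eq:phi}
\frac{1-\phi(t)}{\theta}=(\alpha-1)(1-\cos t)\int_0^1\frac{\sinh u}{\cosh u-\cos t}\,u^{\alpha-2}\,du .
\end{equation}

\begin{example}\label{ex:normal}
Let $\alpha=2$. Each $p^kg$ is odd and $\nu$ is symmetric, so $Q^kg=p^kg$ and $E(X_0X_k)=\int_0^1e^{-ku}du$. Therefore
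\[
\sigma_n^2=n+2\sum_{k=1}^{n-1}(n-k)\frac{1-e^{-k}}k\sim2n\log n,
\]
and $\ell$ varies slowly. The integrand in (\ref{eq:phi}) is now a logarithmic derivative, so that
\begin{equation}\label{eq:log}
\frac{1-\phi(t)}\theta=(1-\cos t)\log\frac{\cosh1-\cos t}{1-\cos t}\sim t^2\log\frac1{|t|}
\end{equation}
as $t\to0$. For $s\ne0$ it follows that
\[
\frac n\theta\Big[1-\phi\Big(\frac s{\sigma_n}\Big)\Big]\sim s^2\,\frac{n\log\sigma_n}{\sigma_n^2}\to\frac{s^2}4 .
\]
By Proposition~\ref{prop:main}, $S_n/\sigma_n\Rightarrow{\rm Normal}[0,1/2]$ under every $P_w$. This proves (\ref{eq:half}).
\end{example}

\begin{remark}
The calculation shows where the factor $1/2$ comes from. Let $f(t)\sim2\log(1/|t|)$ be the logarithm in the middle of (\ref{eq:log}). Up to a constant factor it is the spectral density of $(X_k)$; compare the Poisson kernel formula in \cite[Section~2.1]{DPU}. The variance is governed by frequency $1/n$, in that $\ell(n)\sim f(1/n)$. The limit law is governed by frequency $1/\sigma_n$, and $f(1/\sigma_n)\sim f(1/n)/2$.
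\end{remark}

\begin{example}
Let $1<\alpha<2$, and substitute $u=|t|v$ in (\ref{eq:phi}). As $t\to0$, the ratio $|t|\sinh u/(\cosh u-\cos t)$ tends to $2v/(1+v^2)$. It is at most $8v/(1+v^2)$, because $\sinh u\le2u$ and $\cosh u-\cos t\ge(u^2+t^2)/4$ for $u,|t|\in(0,1]$. By dominated convergence,
\[
\frac{1-\phi(t)}\theta\sim c_\alpha|t|^\alpha,\qquad
c_\alpha=(\alpha-1)\int_0^\infty\frac{v^{\alpha-1}}{1+v^2}\,dv .
\]
Proposition~\ref{prop:main}, with $\gamma_n=n^{1/\alpha}$, shows that under every $P_w$ the law of $n^{-1/\alpha}S_n$ tends to the stable law with characteristic function $e^{-c_\alpha|s|^\alpha}$. The constant agrees with that in Example~2 of \cite{ZWV}, since both equal $\frac12(\alpha-1)\Gamma(\alpha/2)\Gamma(1-\alpha/2)$.
\end{example}

\end{document}
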